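\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\suc}{succ}
\newcommand{\om}{\omega}
\newcommand{\cardc}{\mathfrak{c}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}

\title{A paracompact space which is not base-paracompact}
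\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\emph{Base-paracompactness}, a weakening of total paracompactness due to
Porter (2003), asks for one base of the least possible size from which
every open cover has a locally finite refinement. Porter asked whether
all paracompact spaces have such a base. We answer this question
negatively in ZFC.

In Section 2 we attach a Hausdorff space $X(T)$ of weight $|T|$ to every
tree $T$ of height $\om_1$ and show:
\begin{enumerate}
\item Every open cover of $X(T)$ is refined by a partition into open sets.
\item If $T$ has enough finitely branching subtrees, then for every base
of size $|T|$ some clopen subset of $X(T)$ is not the union of a
$\sigma$-locally finite family of basic sets.
\end{enumerate}

Suitable trees are built in Section 3. A direct construction gives a
counterexample of weight $2^{\aleph_0}$. PCF theory gives one of weight
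$\aleph_{\om_{\om_1}}$, whatever the value of the continuum.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the number of open sets that are needed to
witness the paracompactness of a space. All spaces are Hausdorff, and
$w(X)$ is the weight of $X$.

\begin{definition}\cite{Por}
A space $X$ is \emph{base-paracompact} if it has a base $\mcB$ with
$|\mcB|=w(X)$ such that every open cover of $X$ has a locally finite
refinement consisting of members of $\mcB$.
\end{definition}

\begin{definition}\cite{Yam}
A space $X$ is \emph{base-normal} if it has a base $\mcB$ with
$|\mcB|=w(X)$ such that for every open cover $\{U_0,U_1\}$ of $X$ there
is a locally finite cover of $X$ by members of $\mcB$, each of which has
its closure inside $U_0$ or inside $U_1$.
\end{definition}

Total paracompactness, the requirement that \emph{every} base contain a
locally finite subcover, already fails for the irrationals. Porter's
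notion keeps the idea of refining covers from a base, but lets us choose
the base. A space is \emph{ultraparacompact} if every open cover is refined
by a partition into open sets. Such a partition is locally finite, so
these spaces are paracompact.

\subsection{Background and statement of results}

The familiar classes of paracompact spaces consist of base-paracompact
spaces.

\begin{theorem}\cite{Por,Gru}
Metrizable spaces, regular Lindel\"of spaces and paracompact generalized
ordered spaces are base-paracompact.
\end{theorem}

\begin{question}[Porter \cite{Por}]\label{qporter}
Is every paracompact space base-paracompact?
\end{question}

As far as we know, no counterexample has been given, even under additional
axioms. The closest result known to us is due to Gruenhage \cite{Gru}, who
constructed a linearly ordered space of weight $\aleph_2$ that is not
base-normal. His space is normal and countably compact, but it is not
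paracompact. We prove the following theorem of ZFC.

\begin{theorem}\label{main}
Let $\mu$ be either $2^{\aleph_0}$ or $\aleph_{\om_{\om_1}}$. There is an
ultraparacompact space $X$ of weight $\mu$ with the following property.
For every family $\mcB$ of at most $\mu$ open subsets of $X$, some clopen
subset of $X$ is not the union of a $\sigma$-locally finite subfamily
of~$\mcB$.
\end{theorem}

\begin{corollary}\label{maincor}\
\begin{enumerate}
\item There is a paracompact space that is neither base-paracompact nor
base-normal.
\item Base-paracompactness is not inherited by closed subspaces and is
not preserved by open perfect maps.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $X$ be as in Theorem~\ref{main}, let $\mcB$ be a base of size $\mu$, and
let $R$ be the clopen set given by the theorem. Suppose that a locally finite
cover by members of $\mcB$ refined $\{R,X\setminus R\}$. Its members
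that meet $R$ would then have union $R$, which is impossible. This
proves (1).

For (2), let $K$ be the Cantor cube of weight $2^\mu$, with a base $\mcG$
of that size. The sets $O\times G$, with $O$ open in $X$ and $G\in\mcG$,
form a base of $X\times K$ of size $2^\mu=w(X\times K)$. Given an open cover
$\mcU$ of $X\times K$, each $x\in X$ has an open neighborhood $O_x$ and a
finite cover $\mcG_x\subseteq\mcG$ of $K$ such that
$\{O_x\times G:G\in\mcG_x\}$ refines $\mcU$. Refining $\{O_x:x\in X\}$ by
an open partition, we obtain a locally finite refinement of $\mcU$ from our
base. So $X\times K$ is base-paracompact. But $X$ embeds in it as a closed
subspace, and the projection onto $X$ is open and perfect.
\end{proof}

One step of our approach comes from the work of Kojman, Milovich and Spadaro \cite{KMS}
on the Noetherian type. Call a family of open sets
\emph{$\om^{\mathrm{op}}$-like} if each of its members is contained in only
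finitely many others. Locally finite families of nonempty open sets have
this property. In \cite[Theorem 2.2]{KMS}, where the result is credited to
Konstantinov, a base of $\om^\om$ is shown to contain no
$\om^{\mathrm{op}}$-like cover. Only finitely many members of such a cover are
relevant at each finite sequence, and one builds an uncovered point by stepping
around them $\om$ times. We run this diagonalization against all small bases
at once. The finiteness at each step is obtained by pressing down, as in the
computations of Noetherian types in \cite[Section 3]{KMS}.

To handle all bases we reduce
the topological question to the existence of one combinatorial object that
is both \emph{sparse} and \emph{cofinal}. An analogous reduction appears in
\cite{KMS}. There the object is a family of
countable subsets of $\aleph_\om$. Here it is a subtree of a tree of height
$\om_1$. The subtree is sparse in that it is finitely branching, and this makes
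it define a clopen set. It is cofinal in that it outruns each of the finite
predictions made by the members of a given base. As in \cite{KS} and
\cite{KMS}, PCF theory then yields a bound that does not depend on cardinal
exponentiation, although the particular sparse family of \cite{KMS} is not
needed.

Section 2 contains the topology. The trees are constructed in Section 3,
where Theorem~\ref{main} is deduced.

\section{Locally finite subfamilies of bases and a space built from a tree}

By a \emph{tree} we mean a set $T$ of sequences of ordinals, each of
countable length, which is closed under initial segments and has members of
every countable length. The length of a node $t\in T$ is $\lh(t)$, and
$\suc(t)$ is the set of immediate successors of $t$ in $T$. We call $t$ a
\emph{limit node} if $\lh(t)$ is a nonzero limit ordinal. A \emph{subtree} is a
nonempty subset of $T$ closed under initial segments.

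\begin{definition}
An \emph{assignment} on $T$ is a function $\varphi$ that chooses a finite set
$\varphi(t)\subseteq\suc(t)$ for every $t\in T$. It generates the finitely
branching subtree
\[
S_\varphi=\{t\in T: t\rest(\gamma+1)\in\varphi(t\rest\gamma)
\text{ for all }\gamma<\lh(t)\}.
\]
\end{definition}

Fix a tree $T$. An \emph{address} is a finite sequence $\sigma$ of nodes of $T$.
We write $|\sigma|$ for its length and $\sigma*s$ for the address obtained by
adding the node $s$ as a last term. The space $X=X(T)$ has three kinds of points:
\begin{itemize}
\item a point $a(\sigma,t)$ for every address $\sigma$ and every node $t$;
\item a point $b(\sigma,t)$ for every address $\sigma$ and every limit node $t$;
\item the infinite sequences $y\in T^\om$.
\end{itemize}
Let $P_\sigma$ consist of all points $a(\tau,t)$ and $b(\tau,t)$ with
$\sigma\subseteq\tau$ and all $y\in T^\om$ with $\sigma\subseteq y$. Thus
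$P_\varnothing=X$, and $P_\sigma$ is the disjoint union over $u\in T$ of the sets
\[
B(\sigma,u)=P_{\sigma*u}\cup\{a(\sigma,u),b(\sigma,u)\},
\]
where $b(\sigma,u)$ is omitted if $u$ is not a limit node. For $r,t\in T$ and
finite $F\subseteq\suc(t)$ put
\begin{align*}
C(\sigma,r)&=\bigcup\{B(\sigma,u): r\subseteq u\in T\},\\
U(\sigma,t,F)&=\{a(\sigma,t)\}\cup\bigcup\{C(\sigma,r):r\in\suc(t)\setminus F\}.
\end{align*}
If $t$ is a limit node and $\beta<\lh(t)$, put also
\[
V(\sigma,t,\beta,F)=\{b(\sigma,t)\}\cup
\bigcup\{U(\sigma*(t\rest\gamma),t,F):\beta\le\gamma<\lh(t)\}.
\]

\begin{definition}
The \emph{basic neighborhoods} of $a(\sigma,t)$ are the sets $U(\sigma,t,F)$,
those of $b(\sigma,t)$ are the sets $V(\sigma,t,\beta,F)$, and those of
$y\in T^\om$ are the sets $P_{y\rest n}$ for $n<\om$. A subset of $X$ is open if it
contains a basic neighborhood of each of its points.
\end{definition}

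The basic neighborhoods of each point are directed downward, so this defines a
topology. Each $P_\sigma$ is a copy of $X$. The point $b(\sigma,t)$ is the limit of
the copies of $a(\varnothing,t)$ in the sets $P_{\sigma*s}$, as $s$ approaches $t$
from below.

\begin{lemma}\label{open}
All basic neighborhoods are open, and each $P_\sigma$ is clopen.
\end{lemma}

\begin{proof}
The basic neighborhoods of $a(\tau,t)$ and $b(\tau,t)$ lie in $P_\tau$, so every
$P_\sigma$ is open. Suppose that $\lh(r)$ is a successor ordinal and $r\subseteq u$.
Then $C(\sigma,r)$ contains $P_{\sigma*u}$ and $U(\sigma,u,\varnothing)$. If $u$ is a
limit node, then $\lh(r)<\lh(u)$ and $C(\sigma,r)$ also contains
$V(\sigma,u,\lh(r),\varnothing)$. So $C(\sigma,r)$ is open. It follows that the sets
$U(\sigma,t,F)$ are open, and hence so are the sets $V(\sigma,t,\beta,F)$.

It remains to check that $P_{\sigma*s}$ is closed in $P_\sigma$. The sets
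$P_{\sigma*u}$ with $u\ne s$ are open and miss it. If $t$ is not a proper initial
segment of $s$, then $U(\sigma,t,\varnothing)$ misses it, and otherwise
$U(\sigma,t,\{s\rest(\lh(t)+1)\})$ does. Finally, let $t$ be a limit node. If $s$ is
not a proper initial segment of $t$, then $V(\sigma,t,0,\varnothing)$ misses
$P_{\sigma*s}$, and otherwise $V(\sigma,t,\lh(s)+1,\varnothing)$ does.
\end{proof}

For a subtree $S$ and an address $\sigma$ let
\[
R(\sigma,S)=\{b(\sigma,t):t\in S\text{ is a limit node}\}\cup
\bigcup_{s\in S}P_{\sigma*s}.
\]

\begin{lemma}\label{partition}
Let $\varphi$ be an assignment, let $S=S_\varphi$, and let $\sigma$ be an address.
\begin{enumerate}
\item The sets $U(\sigma,t,\varphi(t))$ for $t\in S$, together with $R(\sigma,S)$,
form a partition of $P_\sigma$ into open sets.
\item Suppose $\beta_t<\lh(t)$ is given for every limit node $t\in S$. Then the sets
$V(\sigma,t,\beta_t,\varphi(t))$ are pairwise disjoint subsets of $R(\sigma,S)$, and
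the part of $R(\sigma,S)$ that they do not cover is open.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $u\in T\setminus S$, there is exactly one $t\in S$ such that $u$ extends a
member of $\suc(t)\setminus\varphi(t)$. It is $u\rest\gamma$ for the least $\gamma$ with
$u\rest(\gamma+1)\notin\varphi(u\rest\gamma)$. So $B(\sigma,u)$ is contained in
$U(\sigma,t,\varphi(t))$ and misses the other sets on our list. If $u\in S$, there is no
such $t$. In that case $a(\sigma,u)$ belongs only to $U(\sigma,u,\varphi(u))$, and the
rest of $B(\sigma,u)$ belongs only to $R(\sigma,S)$. The set $R(\sigma,S)$ is open because
it contains every basic neighborhood of $b(\sigma,t)$ for every limit node $t\in S$.

(2) The sets in question lie in $R(\sigma,S)$, and each point $b(\sigma,t)$ of
$R(\sigma,S)$ belongs to exactly one of them. Fix $s\in S$. The trace of
$V(\sigma,t,\beta_t,\varphi(t))$ on $P_{\sigma*s}$ is either empty or equal to
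$U(\sigma*s,t,\varphi(t))$. By (1), applied to the address $\sigma*s$, the nonempty traces
are distinct members of an open partition of $P_{\sigma*s}$. Hence they are pairwise
disjoint, and the rest of $P_{\sigma*s}$ is open.
\end{proof}

\begin{theorem}\label{paracompact}
$X(T)$ is an ultraparacompact Hausdorff space of weight $|T|$.
\end{theorem}

\begin{proof}
Given $t\in T$ and a finite $F\subseteq\suc(t)$, there is an assignment $\varphi$ with
$t\in S_\varphi$ and $\varphi(t)=F$. So Lemmas~\ref{open} and~\ref{partition} show that all
basic neighborhoods are clopen. Each point is the intersection of its basic
neighborhoods, so $X$ is Hausdorff. There are $|T|$ basic neighborhoods in all, and the
nonempty open sets $P_{\langle s\rangle}$, $s\in T$, are pairwise disjoint. Hence
$w(X)=|T|$.

Let $\mcU$ be an open cover of $X$. Call an address $\sigma$ \emph{small} if $P_\sigma$ is
contained in a member of $\mcU$, and in that case let $\mcV_\sigma=\{P_\sigma\}$. If
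$\sigma$ is not small, choose an assignment $\varphi$ and ordinals $\beta_t$ such that each
of the sets $U(\sigma,t,\varphi(t))$ and $V(\sigma,t,\beta_t,\varphi(t))$ is contained in a
member of $\mcU$. Let $\mcV_\sigma$ consist of these sets for $t\in S_\varphi$.

By Lemma~\ref{partition}, in both cases $\mcV_\sigma$ is a disjoint family of open subsets
of $P_\sigma$ whose union $O_\sigma$ is clopen and contains all the points $a(\sigma,t)$ and
$b(\sigma,t)$. Every $y\in T^\om$ has a small initial segment, so the sets $O_\sigma$ cover
$X$. Consider the open sets
\[
G\setminus\bigcup_{k<|\sigma|}O_{\sigma\rest k},
\qquad\sigma\text{ an address and }G\in\mcV_\sigma.
\]
They refine $\mcU$. They cover $X$, as we see by taking, for a given point, a shortest
$\sigma$ such that the point is in $O_\sigma$. They are pairwise disjoint because
$P_\sigma\cap P_\tau=\varnothing$ for incomparable $\sigma$ and $\tau$.
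\end{proof}

The sets subtracted in this proof depend on entire subtrees of $T$. We show next that, for
suitable $T$, no base of size $|T|$ can do without them.

\begin{definition}\label{escape}
Let $\Phi$ be a set of assignments on $T$. A subtree $S$ \emph{escapes} $\Phi$ if:
\begin{enumerate}
\item[(a)] every node of $S$ has at least one, and only finitely many, immediate successors
in $S$;
\item[(b)] every countable chain in $S$ has an upper bound in $S$;
\item[(c)] for all $\varphi\in\Phi$ and $s\in S$ there is $t\in S$ with $s\subseteq t$ such
that $\varphi(u)\cap S=\varnothing$ whenever $t\subseteq u\in S$.
\end{enumerate}
The tree $T$ is \emph{evasive} if every set of at most $|T|$ assignments is escaped by some
subtree.
\end{definition}

\begin{theorem}\label{criterion}
Suppose that $T$ is evasive and that $\mcB$ is a family of at most $|T|$ open subsets of
$X(T)$. Then some clopen subset of $X(T)$ is not the union of a $\sigma$-locally finite
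subfamily of $\mcB$.
\end{theorem}

\begin{proof}
For $W\in\mcB$ and an address $\sigma$, define an assignment $\varphi_{W,\sigma}$ as follows.
If $a(\sigma,t)\notin\overline W$, choose $\varphi_{W,\sigma}(t)$ so that
\begin{equation}\label{predict}
U(\sigma,t,\varphi_{W,\sigma}(t))\cap W=\varnothing.
\end{equation}
Otherwise let $\varphi_{W,\sigma}(t)=\varnothing$. There are at most $|T|$ such assignments, so
some subtree $S$ escapes the set of all of them. By (a), $\psi(t)=\suc(t)\cap S$ is an
assignment. By (b), a limit node belongs to $S$ as soon as its proper initial segments do, so
$S=S_\psi$. By Lemma~\ref{partition}(1), the set $R=R(\varnothing,S)$ is clopen.

Suppose, toward a contradiction, that $R=\bigcup\mcW$, where
$\mcW=\bigcup_{k<\om}\mcW_k\subseteq\mcB$ and each $\mcW_k$ is locally finite. For every $k$,
every address $\sigma$ and every limit node $t$, fix a basic neighborhood
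\[
V_k(\sigma,t)=V\bigl(\sigma,t,\beta_k(\sigma,t),F_k(\sigma,t)\bigr)
\]
of $b(\sigma,t)$ that meets only finitely many members of $\mcW_k$.

We first choose a branch through $S$. For $s\in S$, let $\Phi_s$ be the set of all
$\varphi_{W,\sigma}$ such that the terms of $\sigma$ are initial segments of $s$ and, for some
$k$ and some limit node $t\subseteq s$, the set $W$ belongs to $\mcW_k$ and meets
$V_k(\sigma,t)$. This set is countable. Applying (c) countably many times, and then (b) and (a),
we find a proper extension $s'\in S$ of $s$ such that $\varphi(u)\cap S=\varnothing$ whenever
$\varphi\in\Phi_s$ and $s'\subseteq u\in S$. Using (b) at limit stages, build an increasing
sequence $\langle s_\xi:\xi<\om_1\rangle$ in $S$ with $s_{\xi+1}=s_\xi'$, and let
$d=\bigcup_{\xi<\om_1}s_\xi$. Then $d$ has length $\om_1$ and $d\rest\alpha\in S$ for all
$\alpha<\om_1$.

Say that an address is \emph{on $d$} if its terms are initial segments of $d$. The choice of $d$
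gives the following.
\begin{enumerate}
\item[$(*)$] If $\sigma$ is on $d$ and $W\in\mcW_k$ meets $V_k(\sigma,d\rest\alpha)$ for some limit
$\alpha<\om_1$, then $d\rest(\gamma+1)\notin\varphi_{W,\sigma}(d\rest\gamma)$ for all but countably
many $\gamma<\om_1$.
\end{enumerate}
Call a set $W$ \emph{thin at $\sigma$} if $a(\sigma,d\rest\alpha)\notin\overline W$ for uncountably
many $\alpha<\om_1$. Every member of $\mcW$ is thin at the empty address, since it is contained in the
closed set $R$, and $R$ contains no point $a(\varnothing,t)$.

\begin{claim}
If $\sigma$ is on $d$ and every member of $\mcW$ is thin at $\sigma$, then there is $\gamma<\om_1$
such that every member of $\mcW$ is thin at $\sigma*(d\rest\gamma)$.
\end{claim}

\begin{proof}[Proof of Claim]
Fix $k<\om$. By the Pressing Down Lemma there are an uncountable set $E_k$ of countable limit ordinals
and an ordinal $\eta_k<\om_1$ such that $\beta_k(\sigma,d\rest\alpha)=\eta_k$ for all $\alpha\in E_k$.
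Let $\mcW_k^*$ be the set of those $W\in\mcW_k$ that meet $V_k(\sigma,d\rest\alpha)$ for all but
countably many $\alpha\in E_k$. Any countably many members of $\mcW_k^*$ meet a single one of these
neighborhoods, so $\mcW_k^*$ is finite.

Let $W\in\mcW^*=\bigcup_{k<\om}\mcW_k^*$. Since $W$ is thin at $\sigma$, $(*)$ provides
$\alpha_W<\om_1$ such that
\[
a(\sigma,d\rest\alpha_W)\notin\overline W
\quad\text{and}\quad
d\rest(\alpha_W+1)\notin\varphi_{W,\sigma}(d\rest\alpha_W).
\]
By \eqref{predict}, $W$ misses $C(\sigma,d\rest(\alpha_W+1))$. As $\mcW^*$ is countable, we can choose
$\gamma<\om_1$ above all the ordinals $\alpha_W$ and $\eta_k$. Put $\tau=\sigma*(d\rest\gamma)$.

If $W\in\mcW^*$, then $W$ misses the open set $P_\tau\subseteq C(\sigma,d\rest(\alpha_W+1))$. This set
contains every point $a(\tau,t)$, so $W$ is thin at $\tau$.

If $W\in\mcW_k\setminus\mcW_k^*$, then $W$ misses $V_k(\sigma,d\rest\alpha)$ for uncountably many
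$\alpha\in E_k$ above $\gamma$. For each such $\alpha$ we have $\eta_k\le\gamma<\alpha$, so
$V_k(\sigma,d\rest\alpha)$ contains the neighborhood
$U(\tau,d\rest\alpha,F_k(\sigma,d\rest\alpha))$ of $a(\tau,d\rest\alpha)$. Again $W$ is thin at $\tau$.
\end{proof}

Applying the Claim $\om$ times, we obtain $y\in T^\om$, all of whose terms are initial segments of $d$,
such that every member of $\mcW$ is thin at $y\rest n$ for every $n<\om$. Since $y(0)\in S$, we have
$y\in P_{\langle y(0)\rangle}\subseteq R$. So $y$ belongs to some $W\in\mcW$. As $W$ is open,
$P_{y\rest n}\subseteq W$ for some $n$. But then $W$ contains every point $a(y\rest n,t)$ and is not thin
at $y\rest n$, a contradiction.
\end{proof}

\begin{remark}
The conclusion of Theorem~\ref{criterion} fails for point-finite families. In the proof of
Theorem~\ref{paracompact}, take the union of the families $\mcV_\sigma$ over those $\sigma$ that have no
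small proper initial segment. This is a refinement of $\mcU$ by basic neighborhoods, and it covers $X$.
Each point lies in $P_\sigma$ for only finitely many such $\sigma$, so the refinement is point-finite.
\end{remark}

\section{On evasive trees and the weight of a counterexample}

We give two constructions of evasive trees. In the first, different assignments are escaped in different
parts of a perfect subtree. In the second, a single branch escapes all of them.

\subsection{A tree of size continuum}

Write $\cardc=2^{\aleph_0}$.

\begin{theorem}\label{continuum}
The tree $T=\cardc^{<\om_1}$ has cardinality $\cardc$ and is evasive.
\end{theorem}

\begin{proof}
The cardinality is $\aleph_1\cdot\cardc^{\aleph_0}=\cardc$. Let $\{\varphi_\xi:\xi<\cardc\}$ be a set of
assignments on $T$, and fix a bijection $h\colon 2^\om\to\cardc$. For $x\in2^{<\om_1}$ let
\[
\rho(x)=\sup\bigl\{h(\langle x(\om\cdot\zeta+n):n<\om\rangle):
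\om\cdot(\zeta+1)\le\lh(x)\bigr\},
\]
where $\sup\varnothing=0$. Since $\cf(\cardc)>\om$, we have $\rho(x)<\cardc$. The function $\rho$ does not
decrease when $x$ is extended. Moreover, for each $\xi<\cardc$ every $x$ has an extension $x'$ with
$\rho(x')\ge\xi$: extend $x$ to limit length and then append $h^{-1}(\xi)$.

Define a length-preserving embedding $e\colon2^{<\om_1}\to T$ by recursion. Let
$e(\varnothing)=\varnothing$, and take unions at limit lengths. Given $e(x)$, the set
\[
\bigcup_{\xi\le\rho(x)}\varphi_\xi(e(x))
\]
has fewer than $\cardc$ members. Let $e(x^\frown0)$ and $e(x^\frown1)$ be two distinct immediate successors of
$e(x)$ outside it.

The range $S$ of $e$ is a subtree isomorphic to $2^{<\om_1}$, so it satisfies (a) and (b) of
Definition~\ref{escape}. If $\rho(x')\ge\xi$, then $\varphi_\xi(u)\cap S=\varnothing$ for every $u\in S$ that
extends $e(x')$. So (c) holds as well.
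\end{proof}

\subsection{Escaping branches from PCF theory}

The continuum can be arbitrarily large, so Theorem~\ref{continuum} gives no aleph at which a counterexample is
sure to exist. To find one, we use a cofinal family of functions that has few initial segments.

\subsubsection{Background from PCF theory}

Let $\cov(\nu,\theta)$ be the cofinality of $([\nu]^{\theta},\subseteq)$. Let $\Psi$ be a large regular cardinal,
and expand $(H(\Psi),\in)$ by a well-ordering. An elementary submodel $N$ of this structure is
\emph{$\om_1$-presentable} if $|N|=\aleph_1$, $\om_1+1\subseteq N$, and $N$ is the union of a continuous increasing
chain $\langle N_i:i<\om_1\rangle$ of elementary submodels with $N_i\in N_{i+1}$ for all $i$. Each element of
$H(\Psi)$ belongs to such a model.

We need two theorems of Shelah \cite{Sh}. Proofs can be found in Sections 5 and 7 of \cite{AM}, respectively.

\begin{theorem}[Shelah]\label{characteristic}
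Let $A$ be a nonempty countable set of regular cardinals greater than $\aleph_1$, and let $\Psi$ be sufficiently
large. As $N$ ranges over the $\om_1$-presentable models with $A\in N$, there are at most
$\max\pcf(A)=\cf(\prod A,\le)$ different functions $\langle\sup(N\cap\lambda):\lambda\in A\rangle$.
\end{theorem}

The reason is that each of these functions is the pointwise maximum of finitely many functions taken from a fixed
system of universal sequences for the cardinals in $\pcf(A)$.

\begin{theorem}[Shelah]\label{bound}
If $\delta$ is a limit ordinal and $\delta<\aleph_\delta$, then
$\cov(\aleph_\delta,|\delta|)<\aleph_{|\delta|^{+4}}$.
\end{theorem}

\subsubsection{A ZFC upper bound}

\begin{theorem}\label{pcftree}
Let $\mu$ be a singular cardinal of cofinality $\om_1$ such that $\cov(\nu,\aleph_0)<\mu$ for every infinite
$\nu<\mu$. Then there is an evasive tree of cardinality $\mu$.
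\end{theorem}

\begin{proof}
Choose by recursion an increasing sequence $\langle\lambda_\alpha:\alpha<\om_1\rangle$ of regular cardinals,
cofinal in $\mu$, such that
\[
\cov(\nu_\alpha,\aleph_0)<\lambda_\alpha,
\quad\text{where }\nu_\alpha=\sup(\{\aleph_1\}\cup\{\lambda_\beta:\beta<\alpha\}).
\]
In particular $\nu_\alpha<\lambda_\alpha$. Let $A_\alpha=\{\lambda_\beta:\beta<\alpha\}$. If a countable set
$Z\subseteq\nu_\alpha$ contains the range of $f\in\prod A_\alpha$, then $f$ is dominated by the member
$\langle\sup(Z\cap\lambda):\lambda\in A_\alpha\rangle$ of $\prod A_\alpha$. Hence
$\cf(\prod A_\alpha,\le)\le\cov(\nu_\alpha,\aleph_0)<\lambda_\alpha$.

Let $\mcN$ be the set of $\om_1$-presentable models that have $\langle\lambda_\alpha:\alpha<\om_1\rangle$ as an
element. For $N\in\mcN$ define $d_N\in\prod_{\alpha<\om_1}\lambda_\alpha$ by
$d_N(\alpha)=\sup(N\cap\lambda_\alpha)$, and put
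\[
T=\{d_N\rest\alpha:N\in\mcN,\ \alpha<\om_1\}.
\]
Each $A_\alpha$ belongs to each $N\in\mcN$. So, by Theorem~\ref{characteristic}, $T$ has fewer than
$\lambda_\alpha$ nodes of length $\alpha$. On the other hand, every $g\in\prod_{\alpha<\om_1}\lambda_\alpha$
belongs to some $N\in\mcN$, and then $g(\alpha)<d_N(\alpha)$ for all $\alpha$. So $T$ has at least
$\lambda_\alpha$ nodes of length $\alpha+1$. It follows that $|T|=\mu$.

Let $\{\varphi_\xi:\xi<\mu\}$ be a set of assignments on $T$. Define
\[
g(\alpha)=\sup\{u(\alpha):u\in\varphi_\xi(t)
\text{ for some }\xi<\nu_\alpha\text{ and some }t\in T\text{ of length }\alpha\}.
\]
This is the supremum of fewer than $\lambda_\alpha$ ordinals below $\lambda_\alpha$, so
$g(\alpha)<\lambda_\alpha$. Take $N\in\mcN$ with $g\in N$, and let $S=\{d_N\rest\alpha:\alpha<\om_1\}$. Conditions
(a) and (b) of Definition~\ref{escape} are clear. Given $\xi<\mu$, for all sufficiently large $\alpha$ we have
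$\xi<\nu_\alpha$. For these $\alpha$, the inequality $g(\alpha)<d_N(\alpha)$ implies that
$d_N\rest(\alpha+1)\notin\varphi_\xi(d_N\rest\alpha)$. This gives (c).
\end{proof}

\begin{corollary}\label{absolute}
There is an evasive tree of cardinality $\aleph_{\om_{\om_1}}$.
\end{corollary}

\begin{proof}
The cardinal $\mu=\aleph_{\om_{\om_1}}$ is the supremum of the cardinals $\aleph_{\om_\xi}$ for $\xi<\om_1$, and
$\cov(\nu,\aleph_0)$ is monotone in $\nu$. For $\xi<\om_1$, Theorem~\ref{bound} gives
\[
\cov(\aleph_{\om_\xi},\aleph_\xi)<\aleph_{\om_{\xi+4}}
\quad\text{and}\quad
\cov(\aleph_\xi,\aleph_0)\le\cov(\aleph_{\xi+\om},\aleph_0)<\aleph_{\om_4}.
\]
Therefore
\[
\cov(\aleph_{\om_\xi},\aleph_0)\le
\cov(\aleph_{\om_\xi},\aleph_\xi)\cdot\cov(\aleph_\xi,\aleph_0)<\mu,
\]
and Theorem~\ref{pcftree} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{continuum} or Corollary~\ref{absolute}, there is an evasive tree $T$ of cardinality $\mu$. By
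Theorems~\ref{paracompact} and~\ref{criterion}, the space $X(T)$ is as required.
\end{proof}

\subsection{Smaller weights and stronger properties}

Regular spaces of countable weight are base-paracompact. Under CH, Theorem~\ref{main} therefore gives a
counterexample to Question~\ref{qporter} of the least possible weight. We do not know whether CH can be dropped.

\begin{question}
Is there in ZFC a paracompact space of weight $\aleph_1$ that is not base-paracompact?
\end{question}

Both of the weights in Theorem~\ref{main} have uncountable cofinality.

\begin{question}
Is there in ZFC a paracompact space of weight $\aleph_\om$ that is not base-paracompact?
\end{question}

\begin{question}
Is every hereditarily paracompact space base-paracompact? Is every first countable paracompact space
base-paracompact?
\end{question}

Finally, the remark at the end of Section 2 shows that our spaces do not settle the version of Porter's question that
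is closest to the Noetherian type.

\begin{question}
Does every paracompact space $X$ have a base of size $w(X)$ from which every open cover has an
$\om^{\mathrm{op}}$-like refinement?
\end{question}

\end{document}
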